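\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{|\OPT|}
\newcommand{\w}{\overline{w}}
\DeclareMathOperator{\EX}{\mathbb{E}}

\title{Optimal Randomized Tradeoffs for Hypergraph Orientation\\ under Uncertainty with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In hypergraph orientation under explorable uncertainty, vertex weights are hidden in known intervals, and a minimum-weight vertex of each hyperedge must be found with few queries. Given untrusted predictions of the weights, Erlebach, de Lima, Megow and Schl\"oter achieved consistency $1+1/\gamma$ and robustness $\gamma$ for integers $\gamma\ge2$, which is optimal for deterministic algorithms. We determine the entire tradeoff for randomized algorithms. Robustness $\gamma$ is possible exactly when $\gamma\ge 3/2$. The optimal consistency is piecewise linear in $\gamma$, with value $3/2$ at $\gamma=3/2$, value $5/4$ at $\gamma=7/4$, and value $1+1/(4\gamma-2)$ at $\gamma=2,\frac52,3,\dots$. We attain it with a guarantee that degrades linearly in the prediction error. We also settle the problem for arbitrary query costs. There the optimal consistency is $1+1/(4\gamma-4)$ with randomization and $1+1/(\gamma-1)$ without.
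\end{abstract}

\section{Introduction}

Explorable uncertainty, introduced by Kahan~\cite{Kahan}, models inputs that are known only approximately but can be measured at a price. Learning-augmented algorithms~\cite{LV,PSK} receive predictions of unknown quality. Erlebach, de Lima, Megow and Schl\"oter combined the two models for minimum spanning trees~\cite{ELMS22} and for sorting and hypergraph orientation~\cite{ELMS23}. This paper determines how much randomization adds to their results on hypergraph orientation.

An instance of \emph{hypergraph orientation under uncertainty} consists of a hypergraph $H=(V,E)$ and an open interval $I_v=(L_v,U_v)$ for each vertex $v$. The interval contains a hidden weight $w_v$, which a query to $v$ reveals. A set $Q\subseteq V$ is \emph{feasible} if every hyperedge has a vertex that is of minimum weight in it for all weight vectors that agree with $w$ on $Q$. An algorithm queries adaptively until its query set $\ALG$ is feasible, and it is compared with a smallest feasible set $\OPT$. In the variant with \emph{arbitrary costs}, querying $v$ costs $c_v>0$ and sets are measured by their total cost. Unless stated otherwise, all costs are one.

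The algorithm is also given predicted weights $\w_v\in I_v$. It is \emph{$\alpha$-consistent} if $\EX|\ALG|\le\alpha\opt$ whenever $w=\w$, and \emph{$\gamma$-robust} if $\EX|\ALG|\le\gamma\opt$ for all $w$. The weights are fixed before the algorithm makes its random choices. As in~\cite{ELMS23}, no additive constant is allowed and running time is unrestricted; already the offline problem is NP-hard~\cite{ELMS23}.

Without predictions, the optimal deterministic competitive ratio is $2$~\cite{Kahan,Bampis}. Randomization gives $3/2$ for sorting with unit costs~\cite{HL}. For minimum spanning trees it gives $1+1/\sqrt2$~\cite{MMS}, and $3/2$ in special cases (see~\cite{GN}). For general hypergraphs, Bampis et al.~\cite{Bampis} obtained the ratio $1.618+\varepsilon$ when the weights are drawn independently from known distributions.

With predictions, the best previous result that we know of is~\cite[Theorem~3.1]{ELMS23}. For integers $\gamma\geq2$ it gives the competitive ratio
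\begin{equation}\label{eq:old}
\min\Big\{\Big(1+\frac1\gamma\Big)\Big(1+\frac{k_h}{\opt}\Big),\ \gamma\Big\},
\end{equation}
where $k_h$ is an error measure called the hop distance. The same paper shows that no deterministic $\gamma$-robust algorithm has better consistency. It proves a similar bound, with factor $1+\frac1{\gamma-1}$, for a smaller error measure $k_M$. Its randomized algorithms round a real $\gamma$ to a neighboring integer, and their consistency guarantee is at least $1+1/\gamma$. Optimal randomized tradeoffs are known for some other online problems, such as ski rental~\cite{WZ} and online bidding~\cite{DSDA}.

\paragraph*{Main results}
Let $\alpha\colon[3/2,\infty)\to\mathbb R$ be the function that interpolates linearly between the values
\begin{equation}\label{eq:alpha}
\alpha\big(\tfrac32\big)=\tfrac32,\qquad \alpha\big(\tfrac74\big)=\tfrac54,\qquad
\alpha(\gamma)=1+\frac1{4\gamma-2}\quad\text{for }\gamma\in\big\{2,\tfrac52,3,\tfrac72,\dots\big\}.
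\end{equation}
Our main result is that $\alpha(\gamma)$ is exactly the best consistency of a randomized $\gamma$-robust algorithm. For every real $\gamma\ge3/2$ we achieve the competitive ratio
\[
\min\big\{\alpha(\gamma)+O(k_h/\opt),\ \gamma\big\},
\]
with an absolute constant in the error term (Theorem~\ref{thm:main}). No algorithm has a better consistency for this robustness, and robustness below $3/2$ is impossible (Theorem~\ref{thm:lb}).

For arbitrary costs and every real $\gamma\ge3/2$ we achieve
\[
\min\Big\{\Big(1+\frac1{4\gamma-4}\Big)\Big(1+\frac{k_M}{c(\OPT)}\Big),\ \gamma\Big\}
\]
(Theorem~\ref{thm:cost}), and this consistency is optimal for that model (Theorem~\ref{thm:lbcost}). With unit costs, the first term is smaller than the first term of~\eqref{eq:old} for every value of the error. We also extend the deterministic $k_M$-dependent bound of~\cite{ELMS23} to all real $\gamma\ge2$ and arbitrary costs. The table compares the optimal consistencies.

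\begin{center}
\begin{tabular}{lccccc}
\toprule
Robustness & $3/2$ & $7/4$ & $2$ & $3$ & integer $\gamma\ge2$\\
\midrule
Deterministic, unit costs~\cite{ELMS23} & -- & -- & $3/2$ & $4/3$ & $1+1/\gamma$\\
Randomized, unit costs & $3/2$ & $5/4$ & $7/6$ & $11/10$ & $1+1/(4\gamma-2)$\\
Deterministic, arbitrary costs & -- & -- & $2$ & $3/2$ & $1+1/(\gamma-1)$\\
Randomized, arbitrary costs & $3/2$ & $4/3$ & $5/4$ & $9/8$ & $1+1/(4\gamma-4)$\\
\bottomrule
\end{tabular}
\end{center}

The case $\gamma=3/2$ needs no predictions. It shows that the randomized competitive ratio of hypergraph orientation is $3/2$, and, running time aside, it improves the stochastic bound of~\cite{Bampis}.

We build on the reduction to vertex cover from~\cite{Bampis}, and on the idea from~\cite{ELMS22,ELMS23} of confirming by one query that a vertex is really needed. The vertex cover inequality behind the case $\gamma=3/2$ was proved for unit costs, in the context of communication complexity, by Derakhshan, Ghasemi and Rajaraman~\cite{DGR}. They extend an argument of Derakhshan, Durvasula and Haghtalab~\cite{DDH} and combine it with the minimax theorem, as we do. We give a different, short proof and extend the inequality so that it favors a predicted cover.

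\section{Preliminaries and error measures}

We begin with the lower bounds. The first uses the stars from~\cite[Theorem~2.1]{ELMS23}, with weights chosen against randomized algorithms. Put
\[
h(d)=\max\{d-1,\ (d+1)/2\}.
\]

\begin{theorem}\label{thm:lb}
If a randomized algorithm for hypergraph orientation is $\gamma$-robust, then $\gamma\ge3/2$ and its consistency is at least $\alpha(\gamma)$. This holds even for orienting a star.
\end{theorem}

\begin{proof}
Take a star whose center has interval $(0,2)$ and whose $d$ leaves have interval $(1,3)$.

For $d=1$, consider the weights $(\frac12,\frac32)$ and $(\frac32,\frac52)$ for center and leaf. In the first case the center alone is feasible and the leaf alone is not, and in the second case it is the other way round. In one of the two cases the first query is useless with probability at least $1/2$. Hence $\gamma\ge3/2$.

For general $d$, predict $\frac32$ for the center and $\frac52$ for the leaves. Suppose that the algorithm is $(1+a)$-consistent. If $w=\w$, then all leaves must be queried, and they suffice. Let $x$ be the probability that the algorithm also queries the center in this case. Then $x\le ad$. With probability $1-x$ it queries just the leaves, in some order.

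Now give the center weight $\frac12$, so that $\opt=1$. If the leaves keep their weights, the expected cost is at least $1+(1-x)(d-1)$. Suppose instead that a uniformly random leaf gets weight $\frac32$. Then the center must be queried, and with probability $1-x$ the algorithm first follows its order up to that leaf. The expected cost is at least $1+(1-x)(d+1)/2$. Thus $(1-x)h(d)\le\gamma-1$, and
\[
ad+\frac{\gamma-1}{h(d)}\ge1\qquad\text{for all }d\ge1 .
\]
For $a=\alpha(\gamma)-1$, this holds with equality on $[\frac32,\frac74]$ for $d=1$, on $[\frac74,2]$ for $d=2$, and on $[\frac d2,\frac{d+1}2]$ for each $d\ge4$. To see this, substitute the endpoint values from~\eqref{eq:alpha}.
\end{proof}

\begin{theorem}\label{thm:lbcost}
With arbitrary costs, a $\gamma$-robust algorithm has consistency at least $1+\frac1{4\gamma-4}$. If it is deterministic, its consistency is at least $1+\frac1{\gamma-1}$.
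\end{theorem}

\begin{proof}
Use the same star and predictions with one leaf. The center has cost $1$ and the leaf has cost $t$. Let $x$ be the probability that the center is queried first. Consistency $1+a$ requires $x\le at$, and the weights $(\frac12,\frac32)$ show that $(1-x)t\le\gamma-1$. Taking $t=2(\gamma-1)$ gives $x\ge1/2$ and $a\ge1/(4\gamma-4)$. A deterministic algorithm has $x=1$, and so $a\ge 1/t$, for every $t>\gamma-1$.
\end{proof}

\subsection{Preliminaries}

A vertex is \emph{mandatory} if it lies in every feasible set, and $M$ denotes the set of mandatory vertices. By~\cite[Section~2.1]{ELMS23},
\begin{equation}\label{eq:mand}
v\in M\iff \min_{u\in F\setminus\{v\}}w_u\in I_v\ \text{ for some hyperedge }F\ni v .
\end{equation}
Suppose that $Q$ has been queried. Let $\mu_F$ be the smallest weight in $F\cap Q$, or $\infty$ if there is none. A vertex $v\notin Q$ is \emph{forced} if, for some hyperedge $F\ni v$, it has a smallest lower limit in $F\setminus Q$ and $\mu_F\in I_v$. Forced vertices are mandatory by~\eqref{eq:mand}. To \emph{complete} means to query forced vertices until none is left. Repeating a query is free.

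All our algorithms start with the standard preprocessing (cf.~\cite{Bampis}). If $v$ has a smallest lower limit in $F\setminus Q$, $\mu_F>L_v$, and $I_u\subseteq I_v$ for another $u\in F\setminus Q$, then $v$ is also mandatory by~\eqref{eq:mand}. We query such vertices and forced vertices as long as possible. Afterwards, consider a hyperedge $F$ whose orientation is still unknown, and let $r(F)$ have a smallest lower limit in $F\setminus Q$. Then $\mu_F\ge U_{r(F)}$. So the queried vertices of $F$, and those with $L_u\ge U_{r(F)}$, are certainly heavier than $r(F)$ and can be removed from $F$. Discarding oriented hyperedges and queried vertices leaves a \emph{reduced} instance, in which
\[
L_{r(F)}<L_u<U_{r(F)}<U_u\qquad\text{for all }F\in E\text{ and }u\in F\setminus\{r(F)\}.
\]
The feasible sets of the original instance are the unions of $Q$ with those of the reduced one. The preprocessing thus adds the same cost to $\ALG$ and $\OPT$, and from now on we assume that the instance is reduced.

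The \emph{vertex cover instance}~\cite{Bampis} is the graph $G$ on $V$ with edges $\{r(F),u\}$ for $F\in E$ and $u\in F\setminus\{r(F)\}$. A \emph{cover} is a vertex cover of $G$, and $\tau$ is the size of a smallest cover. The following notion is a relative of ``enforcing'' in~\cite{ELMS23}.

\begin{definition}
A vertex $u$ \emph{triggers} a vertex $v\neq u$ if some hyperedge $F\supseteq\{u,v\}$ satisfies $r(F)\in\{u,v\}$, $w_u\in I_v$, and $w_y>L_v$ for all $y\in F\setminus\{v\}$. In particular, $u$ and $v$ are adjacent in $G$.
\end{definition}

Part (i) of the next lemma is from~\cite{Bampis}; we include the short proof.

\begin{lemma}\label{lem:structure}
\emph{(i)} Querying a cover and completing yields a feasible set. The feasible sets are exactly the covers that contain $M$.

\emph{(ii)} Every mandatory vertex has a trigger. If $u$ triggers $v$, then completing any query set that contains $u$ yields a set that contains $v$.
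\end{lemma}

\begin{proof}
(i) Let $Q$ be a cover that leaves no vertex forced, and let $r=r(F)$. If $r\in Q$, then $\mu_F<U_u$ for all $u\in F\setminus Q$. As nothing is forced, $\mu_F\le L_u$ for all these $u$, and $F$ is oriented. If $r\notin Q$, then $F\setminus\{r\}\subseteq Q$ and $\mu_F>L_r$. As $r$ is not forced, $\mu_F\ge U_r$, and $F$ is oriented. A cover that contains $M$ leaves no vertex forced, so it is feasible.

Conversely, suppose that $r$ and another $u\in F$ are unqueried. Then $r$ may be the unique minimum of $F$, but it may also be heavier than $u$. So every feasible set is a cover.

(ii) Take $F$ as in~\eqref{eq:mand}. If $v=r(F)$, a lightest vertex of $F\setminus\{v\}$ triggers $v$. Otherwise $r(F)$ does. Now let $u$ trigger $v$ through $F$, with $u\in Q$ and $v\notin Q$. Let $y$ have a smallest lower limit in $F\setminus Q$. Then $\mu_F>L_v\ge L_y$. Also $\mu_F\le w_u<U_y$, because either $y=v=r(F)$ or $u=r(F)$. So $y$ is forced, and the completion cannot stop before $v$ is queried.
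\end{proof}

\subsection{Accuracy of predictions}

We use the error measures of~\cite{ELMS22,ELMS23}. Let $P$ be the set of vertices that would be mandatory if $w=\w$. The \emph{mandatory query distance} is $k_M=c(P\triangle M)$. A \emph{hop} is a pair $(u,v)$ of distinct vertices such that $w_u$ and $\w_u$ lie in different ones of the sets $(-\infty,L_v]$, $I_v$ and $[U_v,\infty)$. We then call $u$ \emph{wrong} and $v$ \emph{disturbed}. The \emph{hop distance} $k_h$ is the number of hops. It does not increase in the preprocessing. The definitions give three facts.
\begin{itemize}
\item A query to $u$ reveals whether $u$ is wrong.
\item If no queried vertex is wrong, the same vertices are forced under $w$ and under $\w$.
\item An undisturbed vertex has the same triggers under $w$ and under $\w$, and by~\eqref{eq:mand} it is not in $P\triangle M$. In particular $|P\triangle M|\le k_h$, as shown in~\cite{ELMS23}.
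\end{itemize}

\section{Hypergraph orientation}

We treat arbitrary costs first, because the optimal algorithm for unit costs uses that result as a subroutine.

\subsection{Arbitrary costs and the mandatory query distance}

\begin{theorem}\label{thm:cost}
Consider hypergraph orientation with arbitrary costs. For every real $\gamma\ge3/2$ and $a=\frac1{4\gamma-4}$, there is a randomized algorithm with
\[
\EX c(\ALG)\le\min\big\{(1+a)\,(c(\OPT)+k_M),\ \gamma\, c(\OPT)\big\}.
\]
For every real $\gamma\ge2$, a deterministic algorithm achieves the same bound with $a=\frac1{\gamma-1}$. Both algorithms use only the set $P$ as their prediction.
\end{theorem}

\subsubsection*{Overview of the ideas}

We query a cover $S$ and complete. The queries outside an optimal solution $C$ all lie in $S\setminus C$. So $S\setminus C$ should be cheap for every cover $C$, and especially cheap for the predicted optimum $K$. By the minimax theorem, we may assume that $C$ comes from a known distribution. We add a suitable weight on $K$ to this distribution and build $S$ from independent samples.

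\subsubsection*{Algorithm and analysis}

The first lemma is a vertex-by-vertex form of the inequality from~\cite{DDH,DGR} mentioned in the introduction.

\begin{lemma}\label{lem:pairs}
Consider a distribution over covers under which $v$ is included with probability $q_v$. There is a random cover $S$ with $(1-q_v)\Pr[v\in S]\le q_v/2$ for all $v$.
\end{lemma}

\begin{proof}
In each round $1,2,\dots$, draw two fresh independent covers from the distribution. A vertex is decided in the first round in which the two covers agree on it. It joins $S$ if both contain it and is rejected if neither does. Almost surely all vertices are decided.

Suppose that both ends of an edge $\{u,v\}$ are rejected, with $u$ no later than $v$. In the round in which $u$ is rejected, both covers contain $v$. So $v$ joins $S$ in that round, a contradiction. Hence $S$ is a cover. Finally,
\[
(1-q_v)\Pr[v\in S]=q_v\cdot\frac{q_v(1-q_v)}{q_v^2+(1-q_v)^2}\le\frac{q_v}2 .\qedhere
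\]
\end{proof}

\begin{lemma}\label{lem:cover}
Let $K$ be a cover of a graph with vertex costs $c$, let $b\ge1/2$, and let $a=1/(4b)$. There is a random cover $S$ with
\[
\EX c(S\setminus K)\le a\,c(K)\qquad\text{and}\qquad \EX c(S\setminus C)\le b\,c(C)\quad\text{for every cover }C .
\]
If instead $b\ge1$ and $a=1/b$, there is a deterministic cover $S$ with these properties.
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to satisfy each nonnegative combination of the required inequalities. If only the first has positive weight, take $S=K$. Otherwise, scale the weights of the others to a probability distribution over covers $C$, and let $p_v=\Pr[v\in C]$. Let $\lambda\ge0$ be the weight of the first inequality, and let $\chi$ be the indicator vector of $K$. It suffices to find a random cover whose marginals $f_v$ satisfy
\begin{equation}\label{eq:dual}
f_v\big(1-p_v+\lambda(1-\chi_v)\big)\le b\,p_v+a\lambda\chi_v\qquad\text{for all }v,
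\end{equation}
since multiplying by $c_v$ and summing gives the combined inequality.

Put $\eta=2a\lambda$ and apply Lemma~\ref{lem:pairs} to the mixture with marginals $(p+\eta\chi)/(1+\eta)$. This gives
\[
f_v\big(1-p_v+\eta(1-\chi_v)\big)\le(p_v+\eta\chi_v)/2 .
\]
For $v\in K$ we get $f_v(1-p_v)\le p_v/2+a\lambda\le bp_v+a\lambda$. For $v\notin K$ we use $2b\ge1$ and $2b\eta=\lambda$ to get $f_v(1-p_v+\lambda)\le2b\,f_v(1-p_v+\eta)\le bp_v$. This proves~\eqref{eq:dual}.

For the deterministic statement, let $N(\cdot)$ denote neighborhoods, and let $J$ be an independent set that maximizes $c(J)-b\,c(N(J))$. Then $S=N(J)\cup(K\setminus J)$ is a cover. Let $C$ be any cover and $A=N(J)\setminus C$. Comparing $J$ with $J\setminus N(A)$ shows
\[
b\,c(A)\le c(J\cap N(A))\le c(J\cap C).
\]
For $C=K$ we have $A=S\setminus K$, so this is the first inequality. Next let $J'=V\setminus(C\cup J\cup N(J))$. Comparing $J$ with the independent set $J\cup J'$ shows $c(J')\le b\,c(N(J'))\le b\,c(C\setminus J)$. As $S\setminus C\subseteq A\cup J'$ and $1/b\le b$, the second inequality follows.
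\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
We keep the set $P$ of the original instance and only remove the vertices queried in the preprocessing. This does not increase $k_M$. Let $K$ be a cheapest cover that contains $P$. Take $S$ from Lemma~\ref{lem:cover} with $b=\gamma-1$, query it, and complete. By Lemma~\ref{lem:structure}, the result is feasible and contained in $S\cup M$.

Since $\OPT$ is a cover that contains $M$, the expected cost is at most $c(\OPT)+\EX c(S\setminus\OPT)\le\gamma\,c(\OPT)$. It is also at most $(1+a)c(K)+c(M\setminus P)$. Finally, $c(K)\le c(\OPT\cup P)\le c(\OPT)+c(P\setminus M)$.
\end{proof}

\subsection{The optimal tradeoff for unit costs and the hop distance}

\begin{theorem}\label{thm:main}
For every real $\gamma\ge3/2$ there is a randomized algorithm for hypergraph orientation with
\[
\EX|\ALG|\le\min\big\{\alpha(\gamma)\opt+10^4\,k_h,\ \gamma\opt\big\}.
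\]
\end{theorem}

Choosing at random between two algorithms interpolates their guarantees. So it suffices to treat the values of $\gamma$ listed in~\eqref{eq:alpha}, and Theorem~\ref{thm:cost} covers $\gamma=3/2$. For the rest of this section, let
\[
\gamma\in\{\tfrac74,2,\tfrac52,3,\dots\},\qquad a=\alpha(\gamma)-1,\qquad b=\gamma-1 .
\]

\subsubsection*{Overview of the ideas}

To improve on Theorem~\ref{thm:cost}, we react to the first wrong answer by switching to a $3/2$-competitive algorithm. Until then we follow the predicted optimum, one block at a time. The main blocks are stars, which we treat as the proof of Theorem~\ref{thm:lb} suggests. A star whose leaves have been queried saves the query to its center. A later error in another block can destroy this saving. We therefore process the blocks in random order. That error is then at least as likely to be found \emph{before} the star is started, in which case the star is handled at ratio $3/2$. This gain pays for the loss.

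This gives the optimal tradeoff on every instance. However, a single hop can make the algorithm abandon the predictions, at an extra cost of $O(\tau)$. For large $\tau$ we therefore use a second algorithm, which checks a small random sample of the predictions.

\subsubsection*{Common notation and subroutines}

Here $P$ and $k_h$ refer to the reduced instance, and we assume that $G$ has an edge. Let $K$ be a smallest cover that contains $P$, and let $n=|K|$. In the analysis, $C$ is an optimal solution for the true weights. As $C\cup P$ is a cover,
\begin{equation}\label{eq:K}
n\le|C|+|P\setminus C|\qquad\text{and}\qquad|K\cup M|\le|C|+|P\triangle M|\le|C|+k_h .
\end{equation}
For each $p\in P$, fix a vertex $\pi(p)$ that triggers $p$ under $\w$.

\begin{lemma}\label{lem:hall}
Every independent set $R\subseteq K\setminus P$ can be matched into $V\setminus K$ in $G$.
\end{lemma}

\begin{proof}
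For $A\subseteq R$, the set $(K\setminus A)\cup N(A)$ is a cover that contains $P$. Hence $|N(A)\setminus K|\ge|A|$, and Hall's theorem applies.
\end{proof}

The \emph{fallback}, called when $Q$ has been queried, applies Lemma~\ref{lem:cover} with parameter $1/2$ to $G-Q$, queries the resulting set, and completes. The result is feasible. For every cover $X$ of $G$,
\begin{equation}\label{eq:fallback}
\EX[\text{number of new queries outside }X\cup M]\le|X\setminus Q|/2 .
\end{equation}
In particular, the fallback makes at most $\frac32|C\setminus Q|$ new queries in expectation.

The \emph{chain} of a vertex $u$ is the sequence that starts with $u$ and continues with the vertices queried, in a fixed order, when $\{u\}$ is completed under $\w$. Its members other than $u$ lie in $P$. By Lemma~\ref{lem:structure}(ii), they include every $p$ with $\pi(p)=u$. To \emph{run} the chain is to query it in order, stopping at the first wrong vertex. Every vertex other than $u$ that a run queries is forced by the earlier answers of that run, so it is mandatory.

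\subsubsection*{The block algorithm}

Take a maximal matching in $G[K]$. The set $R$ of unmatched vertices of $K$ is independent. Attach each $p\in R\cap P$ to $\pi(p)$, and attach each vertex of $R\setminus P$ to its partner in a matching from Lemma~\ref{lem:hall}. Every vertex of $R$ is now attached to a neighbor outside $R$. We form disjoint \emph{blocks} of two kinds, which together contain $K$.
\begin{itemize}
\item A \emph{star} consists of a \emph{center} $u\notin K$ and the $d\ge2$ \emph{leaves} attached to it. Its \emph{base} is $\{u\}$. A leaf is \emph{certified} if it lies in the chain of $u$. At most one leaf is not certified.
\item An \emph{edge block} is either a vertex outside $K$ with its only attached vertex, or an edge of the maximal matching with all vertices attached to its ends. Its \emph{base} is the two vertices in the first case and the two ends of the matching edge in the second.
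\end{itemize}
Suppose that there is no edge block and the centers do not form a cover. Then some leaf has a neighbor $y$ in no block. We attach this leaf to $y$ instead and form the blocks again, which creates an edge block. Let $\kappa$ be the final number of edge blocks, and let $s$ be the total number of leaves of stars. Then $n\ge\kappa+s$, and if $\kappa=0$ the centers form a cover.

\begin{algo}\label{alg:block}
Process the blocks in uniformly random order, with the following procedures.
\begin{itemize}
\item \emph{Edge block.} If its base is an edge of the maximal matching, run the chains of both ends. Otherwise query its vertex in $K$.
\item \emph{Star with $d$ leaves.} With probability $x_d=\min\{1,ad\}$, run the chain of the center and then query the uncertified leaf, if there is one (\emph{center branch}). Otherwise query the leaves in uniformly random order (\emph{leaf branch}).
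\end{itemize}
As soon as a wrong vertex is queried, raise an \emph{alarm}. Stop processing blocks and query the bases of all blocks started so far. If $\kappa\ge1$, call the fallback. If $\kappa=0$, query all centers and complete.
\end{algo}

A procedure that raises no alarm queries all vertices of its block that lie in $K$. So if there is no alarm, $K$ is queried and no queried vertex is wrong. A forced vertex would then lie in $P\subseteq K$. Hence there is none, and the query set is feasible. If $k_h=0$, there is no alarm, $|C|=n$, and
\begin{equation}\label{eq:cons}
\EX|\ALG|\le n+as .
\end{equation}

For robustness we need two properties of the probabilities:
\begin{equation}\label{eq:x}
(1-x_d)\,h(d)\le b\qquad\text{and}\qquad(1-x_d)\,d\le2b-\tfrac12\qquad\text{for all }d\ge2 .
\end{equation}
Both are trivial if $x_d=1$. For $\gamma=7/4$ this leaves $x_2=\frac12$ and $x_3=\frac34$, which satisfy them. Otherwise $a=\frac1{2t}$ and $b=\frac{t-1}2$ for an integer $t\ge3$. The first inequality then reads $(2t-d)(d-1)\le t(t-1)$ for $d\ge3$, which holds because the two factors on the left are integers with sum $2t-1$. For $d=2$ it is equivalent to $t\ge3$. The second follows from $(1-ad)d\le\frac1{4a}=\frac t2\le t-\frac32$.

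Fix the weights, and toss the coins of all procedures in advance. A procedure does not depend on what other blocks have done. Call a block $B$ \emph{loud} if its procedure raises an alarm when executed, and \emph{quiet} otherwise. Let $Q_B$ be the set of vertices of $B$ that its procedure queries, and let $Q_B^+$ be the union of $Q_B$ and the base. Let $\rho=3/2$ if $\kappa\ge1$ and $\rho=1$ if $\kappa=0$. Define
\[
m_B=|C\cap B|,\qquad Y_B=|Q_B^+|+\rho\,|(C\cap B)\setminus Q_B^+|,\qquad
Z_B=\begin{cases}Y_B&\text{if $B$ is loud,}\\ |Q_B|&\text{if $B$ is quiet.}\end{cases}
\]
Then $Z_B\le Y_B$, and $m_B\ge1$ because $B$ contains an edge. Let $\delta_B$ be the probability that some block other than $B$ is loud.

\begin{lemma}\label{lem:account}
Suppose that every block satisfies $\EX Y_B\le(2\gamma-\frac32)m_B$ and $\EX Z_B\le\gamma m_B+e_B$. Then Algorithm~\ref{alg:block} has
$\EX|\ALG|\le\gamma|C|+\sum_B(1-\delta_B)e_B$.
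\end{lemma}

\begin{proof}
Charge $\frac32$ to each vertex of $C$ that is in no block. Charge $Z_B$ to block $B$ if no other block is loud, charge $\frac32m_B$ if a loud block precedes $B$, and charge $Y_B$ otherwise.

We claim that the charges cover the cost, in expectation over the coins of the fallback. If there is no alarm, the query set is $\bigcup_BQ_B$, and the claim is clear. Otherwise let $Q$ be the query set just after the bases have been queried. Each vertex of $Q$ lies in $Q_B^+$ for a started block $B$, or it is a mandatory member of a chain and so lies in $C$. For $\kappa\ge1$, the charges are therefore at least $|Q|+\frac32|C\setminus Q|$, which bounds the cost. For $\kappa=0$, all further queries are mandatory, except for the centers of unstarted stars. Such a star costs at most $m_B$ if its center is in $C$, and at most $d+1\le\frac32d=\frac32m_B$ otherwise. This proves the claim.

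The coins of $B$ are independent of the order and of the other coins. Given that another block is loud, some loud block precedes $B$ with probability at least $1/2$. As $2\gamma-\frac32\ge\frac32$, the conditional expected charge of $B$ is then at most
\[
\tfrac12\cdot\tfrac32m_B+\tfrac12\big(2\gamma-\tfrac32\big)m_B=\gamma m_B .
\]
Given that no other block is loud, it is $\EX Z_B$. Summing over the blocks gives the lemma.
\end{proof}

Call a star \emph{dangerous} if its center is in $C$ and some certified leaf is not. Call it \emph{exceptional} if its center is not in $C$ and it is loud with probability one.

\begin{lemma}\label{lem:blocks}
The hypotheses of Lemma~\ref{lem:account} hold with the following values. If $\gamma=7/4$, $\kappa\ge1$, and $B$ is an edge block or an exceptional star, then $e_B=1/4$. In all other cases $e_B=0$. Moreover, a dangerous star with $d$ leaves is loud with probability at least $x_d$, and every other star with $d$ leaves has $m_B\ge d$.
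\end{lemma}

\begin{proof}
We drop the index $B$. Note that $2\gamma-\frac32\ge2$.

\emph{Edge blocks.} The base contains a vertex of $C$, and the procedure queries other vertices only if they are mandatory. So $Z\le Y\le2+\frac32(m-1)$. This is at most $2m$ and at most $\frac74m+\frac14$.

\emph{Stars with the center and all certified leaves in $C$.} Here $m\ge d\ge2$, and at most one vertex of the star is outside $C$. So $Z\le Y\le 2+\frac32(m-1)\le\frac74m$.

\emph{Dangerous stars.} The star has $m-1$ leaves in $C$. A run of the center's chain cannot reach a certified leaf outside $C$. So the center branch is loud, queries no leaf outside $C$, and has $Z=Y\le1+\frac32(m-1)$.

In the leaf branch, $Y$ is at most $1+\frac32(m-1)$ plus the number of queried leaves. If some leaf is wrong, this number is at most $(d+1)/2$ in expectation. If none is, then $Z=d=1+(d-1)$. With~\eqref{eq:x} we obtain
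\begin{align*}
\EX Z&\le1+\tfrac32(m-1)+(1-x_d)h(d)\le\gamma+\tfrac32(m-1)\le\gamma m,\\
\EX Y&\le1+\tfrac32(m-1)+(1-x_d)d\le\big(2\gamma-\tfrac32\big)+\tfrac32(m-1)\le\big(2\gamma-\tfrac32\big)m .
\end{align*}

\emph{Stars with the center outside $C$.} All leaves are in $C$, so $m=d$ and $Z\le Y\le1+\rho d\le2d$. This gives the bound on $Y$. It also gives $Z\le\gamma d$ if $\gamma\ge2$, if $\kappa=0$, or if $d\ge4$.

There remains the case $\gamma=7/4$, $\kappa\ge1$ and $d\in\{2,3\}$, where $x_d=d/4$. Whether a given branch is loud depends only on the weights. The center branch has $Z=d+1$ if it is quiet and $Z\le\frac32d+1$ if it is loud. The leaf branch has $Z=d$ if it is quiet and $Z\le\frac32d+\frac12$ if it is loud. Hence:
\begin{itemize}
\item If the center branch is quiet, then $Z\le\frac32d+\frac12\le\frac74d$.
\item If the leaf branch is quiet, then $\EX Z\le3$ for $d=2$ and $\EX Z\le\frac{39}8$ for $d=3$. Both are below $\frac74d$.
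\item Otherwise the star is exceptional, with $\EX Z\le\frac{15}4$ for $d=2$ and $\EX Z\le\frac{43}8$ for $d=3$. Both are at most $\frac74d+\frac14$.\qedhere
\end{itemize}
\end{proof}

For $\gamma=7/4$, we remove the terms $e_B$ by using the slack in~\eqref{eq:cons}, which charges nothing to edge blocks.

\begin{lemma}\label{lem:small}
There is a $\gamma$-robust algorithm with $\EX|\ALG|\le(1+a)|C|$ whenever $k_h=0$, and with $\EX|\ALG|\le|C|+k_h+\frac52\tau$ on every input.
\end{lemma}

\begin{proof}
For $\gamma\ge2$, take Algorithm~\ref{alg:block}. The first two claims follow from Lemmas~\ref{lem:account} and~\ref{lem:blocks} and from~\eqref{eq:cons}.

For $\gamma=7/4$, call the fallback at the outset with probability $\varepsilon=\frac{n-s}{2n-s}$, and run Algorithm~\ref{alg:block} otherwise. If $k_h=0$, the expected cost is at most $n+\varepsilon\frac n2+(1-\varepsilon)\frac s4=\frac54n$.

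Robustness is immediate for $\kappa=0$, so let $\kappa\ge1$. Let $D$ be the largest number of leaves of a dangerous star, or $D=1$ if there is no such star. A block with $e_B>0$ is not dangerous, so it has $1-\delta_B\le1/D$. This is trivial for $D=1$, and otherwise it follows from $1-x_D=\max\{0,1-D/4\}\le1/D$. If there is an exceptional star, all other blocks have $\delta_B=1$. If there is none, only the $\kappa$ edge blocks have $e_B>0$. In both cases
\[
\sum_B(1-\delta_B)e_B\le\frac{\kappa}{4D}.
\]
Every star has $m_B\ge d/D$, so $|C|\ge(\kappa+s)/D$. Since $n-s\ge\kappa$,
\[
\frac{\varepsilon}{1-\varepsilon}\,|C|=\frac{n-s}{n}\,|C|\ge\frac{\kappa}{\kappa+s}\cdot\frac{\kappa+s}{D}=\frac\kappa D .
\]
The expected cost is therefore at most $\varepsilon\cdot\frac32|C|+(1-\varepsilon)\big(\frac74|C|+\frac\kappa{4D}\big)\le\frac74|C|$.

For the last claim, count the queries outside $K\cup M$. There are at most $\tau$ blocks, and each has at most one vertex outside $K$. The fallback adds at most $\frac32\tau$ such queries in expectation, by~\eqref{eq:fallback} for a smallest cover $X$. Now use~\eqref{eq:K}.
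\end{proof}

\subsubsection*{The sampling algorithm}

Put $q=a/25\le1/100$. To \emph{test} $p\in P$, query $\pi(p)$ and complete as if no other vertex had been queried before. The test \emph{passes} if it reaches $p$. A vertex that passes is mandatory, and by Lemma~\ref{lem:structure}(ii) every undisturbed vertex passes.

Fix a matching in $G-P$ that covers $K\setminus P$. One is obtained from a maximal matching in $G[K\setminus P]$ and Lemma~\ref{lem:hall}. Let $\nu$ be its size, and split it into two \emph{halves} with $\lfloor\nu/2\rfloor$ and $\lceil\nu/2\rceil$ edges. As $K\setminus P$ is a smallest cover of $G-P$,
\begin{equation}\label{eq:nu}
\nu\le|K\setminus P|\le\min\{2\nu,\ |C\setminus P|\}.
\end{equation}

\begin{algo}\label{alg:sample}\leavevmode
\begin{enumerate}
\item If $qn\le100$, sample each vertex of $K$ independently with probability $q$. Otherwise draw $100$ independent uniform samples from $K$. Test all sampled $p\in P$, and let $W$ be the set of their vertices $\pi(p)$. If a test fails, call the fallback and stop.
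\item Choose a half uniformly at random. Query $P$ and the endpoints of this half that lie in $K$, and complete.
\item If more than $\nu/4$ vertices outside $K\cup W$ have been queried, \emph{switch}: query the remaining endpoints of the chosen half and call the fallback. Otherwise query the rest of $K$ and complete.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:large}
If $\tau\ge4000$, then Algorithm~\ref{alg:sample} has
\[
\EX|\ALG|\le\min\big\{(1+q)|C|+60k_h,\ (1.89+\gamma/100)\,|C|\big\}.
\]
\end{lemma}

\begin{proof}
Each vertex is sampled with probability at most $\min\{q,100/n\}$. Let $m=|M\setminus(K\cup W)|$, so that $m\le k_h$ and $m\le|C\setminus P|$. All vertices counted in Step~3 belong to $M\setminus(K\cup W)$.

\emph{Error dependence.} We count the queries outside $K\cup M$. The set $W$ has expected size at most $qn\le q(|C|+k_h)$. A test fails with probability at most $100k_h/n$. The fallback then adds at most $n/2$ such queries in expectation, by~\eqref{eq:fallback} with $X=K$. This contributes at most $50k_h$. A switch requires $\nu<4m\le4k_h$, and it adds at most $\nu+|K\setminus P|/2\le2\nu\le8k_h$ such queries in expectation. With~\eqref{eq:K}, the first bound follows.

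\emph{Robustness.} Condition on the sample, and let $\sigma$ be the number of sampled vertices in $C$. Suppose first that a test fails. The only queries outside $C$ before the fallback are vertices $\pi(p)\notin C$. Each has $p\in C$, because $C$ is a cover. So the expected cost is at most $\sigma+\frac32|C|$.

Suppose now that all tests pass. Then the tested vertices lie in $C$, so $|W|\le\sigma$. Write $C'=C\setminus P$, and let $T$ be the number of queries outside $W\cup P$. Without a switch, \eqref{eq:nu} gives
\[
T\le|K\setminus P|+m\le|C'|+m\le2|C'|.
\]
With a switch, each edge of the chosen half costs at most $2$ and contains a vertex of $C'$. All other queries counted by $T$ are mandatory or belong to the fallback. So in that case
\[
\EX T\le\tfrac32|C'|+\tfrac12\lceil\nu/2\rceil\le\tfrac74|C'|+\tfrac14 .
\]
If $m\le\nu/2$, then $|C'|+m\le\frac32|C'|$, so the bound $\frac74|C'|+\frac14$ holds in both cases. Let $m>\nu/2$. Every vertex of $M\setminus(K\cup W)$ has a trigger, which is a neighbor and hence lies in $K$. By Lemma~\ref{lem:structure}(ii), the vertex is queried by the end of Step~2 for at least one of the two halves. So at least one half leads to a switch. For every value of $m$ we conclude that $\EX T\le\frac{15}8|C'|+\frac14$. With $\ell=|P\setminus C|$, the expected total cost is at most $\sigma+\ell+\frac{15}8|C|+\frac14$.

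All tests pass only if the sample misses $P\setminus C$. Let $\theta$ be the probability of missing it. If $qn\le100$, then
\[
\ell\theta=\ell(1-q)^\ell\le\frac1{eq}\le\frac{10}a\le40\gamma\le\frac{\gamma|C|}{100},
\]
using $1/a\le4\gamma$ and $|C|\ge\tau\ge4000$. Otherwise put $y=\ell/n$. By~\eqref{eq:K} we have $n(1-y)\le|C|$, so
\[
\ell\theta=ny(1-y)^{100}\le|C|\,y(1-y)^{99}\le|C|/100 .
\]
Since $\EX\sigma\le q|C|$, the competitive ratio is at most $\frac{15}8+q+\frac\gamma{100}+\frac1{16000}\le1.89+\frac\gamma{100}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the preprocessing, compute $\tau$. If $\tau<4000$, use Lemma~\ref{lem:small}. It gives the claim directly for $k_h=0$, and for $k_h\ge1$ we have $k_h+\frac52\tau\le10^4k_h$.

Let $\tau\ge4000$. For $\gamma\ge2$, use Algorithm~\ref{alg:sample}. Lemma~\ref{lem:large} suffices, since $q\le a$ and $1.89+\gamma/100\le\gamma$. For $\gamma=7/4$, call the fallback at the outset with probability $2/5$, and run Algorithm~\ref{alg:sample} otherwise. The robustness is at most $\frac25\cdot\frac32+\frac35\cdot1.9075<\frac74$. The expected cost is also at most $\big(\frac25\cdot\frac32+\frac35\cdot1.01\big)|C|+60k_h\le\frac54|C|+60k_h$.
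\end{proof}

\section{Final remarks}

The randomized tradeoff between consistency and robustness for hypergraph orientation is now known over its whole range, both for unit and for arbitrary costs. The constant $10^4$ in Theorem~\ref{thm:main} has not been optimized, and we do not know the best error dependence along the optimal curve. Theorem~\ref{thm:cost} has a much smaller constant at a slightly larger consistency. The lower bound for unit costs uses a single star, and Lemma~\ref{lem:large} shows that, for $\gamma>3/2$, better tradeoffs are possible when $\tau$ is large. It remains open what the optimal tradeoff becomes as $\tau\to\infty$.

\end{document}
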